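\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation*}{Notation}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{An elementary embedding into \\ simple complete co-Hopfian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Fournier-Facio's theorem that any group is a malnormal subgroup of a simple, complete, co-Hopfian group, and hence of the resulting characterisation of inner automorphisms. The larger group is an amalgam of two free products. One construction covers all cardinalities, and the proof uses only normal forms and the Bass--Serre tree.
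\end{abstract}

\section{Introduction}

An endomorphism $\alpha$ of a group $G$ \emph{extends along} a homomorphism $\varphi \colon G \to K$ if $\beta\varphi = \varphi\alpha$ for some endomorphism $\beta$ of $K$. It \emph{extends functorially} if one can choose such a $\beta = \beta_\varphi$ for every $\varphi$, in such a way that $\beta_{\psi\varphi}\psi = \psi\beta_\varphi$ whenever $\psi\varphi$ is defined. Schupp \cite{schupp} characterised inner automorphisms as the automorphisms that always extend to automorphisms, and Bergman \cite{bergman} as the non-trivial endomorphisms that extend functorially.

Bergman asked whether functoriality can be dropped \cite[Question 5]{bergman}, \cite[Problem 21.14]{kourovka}. Fournier-Facio \cite{ff} showed that it can, by proving the two theorems below. The purpose of this note is to give a self-contained proof of both.

\begin{thmA}
\label{main}
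Any group $G$ admits an embedding $\iota \colon G \to H$, with $H$ finitely generated if $G$ is countable, for which the following conditions on a non-trivial endomorphism $\alpha$ of $G$ are equivalent.
\begin{enumerate}[(i)]
\item $\alpha$ is conjugation by an element of $G$.
\item $\alpha$ extends functorially.
\item $\alpha$ extends along $\iota$.
\end{enumerate}
\end{thmA}

A subgroup $G \leq H$ is \emph{malnormal} if $G \cap hGh^{-1} \neq 1$ forces $h \in G$. A group is \emph{complete} if it is centreless and all its automorphisms are inner, and \emph{co-Hopfian} if all its injective endomorphisms are surjective.

\begin{thmA}
\label{embedding}
Any group $G$ is a subgroup of a group $H$ such that:
\begin{enumerate}[(1)]
\item $H$ is infinite and simple, and its injective endomorphisms are all inner automorphisms (so $H$ is complete and co-Hopfian);
\item $G$ is a malnormal subgroup of $H$;
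\item $H$ is finitely generated whenever $G$ is countable.
\end{enumerate}
\end{thmA}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{embedding}]
We argue as in \cite{schupp, ff}, with $\iota$ the inclusion from Theorem \ref{embedding}. If $\alpha$ is conjugation by $g$, then taking $\beta_\varphi$ to be conjugation by $\varphi(g)$ gives (ii), and (ii) contains (iii). Assume (iii). An extension of $\alpha$ to $H$ is non-trivial, hence injective, hence conjugation by some $h \in H$. Then $1 \neq hGh^{-1} \leq G$, and malnormality gives $h \in G$.
\end{proof}

The proof of Theorem \ref{embedding} in \cite{ff} rests on embedding theorems of Obraztsov \cite{obraztsov}, which come from Olshanskii's theory of graded diagrams. For uncountable $G$ it also needs Corson's J\'onsson groups \cite{corson}, and through them the existence of large J\'onsson algebras. Earlier constructions by classical methods \cite{miller:schupp, schupp, bridson:short} give complete groups, but not simple ones, and they obtain the co-Hopf property only under restrictions on $G$.

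Our group is an amalgam
\[
H = (G * F_A) *_C (L * F_B),
\]
where $F_A$, $F_B$ and $C$ are free, and $L$ is an amalgam of copies of $S_3$. We identify the two copies of $C$ by matching their bases. Part of the matching makes any two hyperbolic elements of the same length conjugate, which gives simplicity. The rest makes $H$ generated by $L$ and one more element, and reduces the study of endomorphisms of $H$ to that of endomorphisms of $L$, which is easy.

Several of the ideas have precedents. Building a simple amalgam by matching bases of free subgroups of infinite rank goes back to Camm \cite{camm}. Encoding a rigid graph in an amalgam of finite groups, in order to control endomorphisms, is due to Prze\'zdziecki \cite{prz}; see \cite{gp} for a version that uses small cancellation words. Lemma \ref{relations} is the argument of Vop\v{e}nka, Pultr and Hedrl\'in \cite{vph}, see also \cite{nesetril}. Adjoining generators that move one coset to another, as in Lemma \ref{transitive}, is a familiar way of producing $2$-transitive actions, see e.g.\ \cite{rst}. Finally, as in \cite{ff}, a counting argument prevents $H$ from embedding into a countable $G$.

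\begin{notation*}
We write $g^h = h^{-1}gh$ and $[g,h] = ghg^{-1}h^{-1}$. We use the normal form and conjugacy theorems for free products and amalgams \cite[Chapter IV]{ls}. In particular, free factors are malnormal, and an element of a free product that is neither a proper power nor conjugate into a factor generates its own centraliser \cite[Section 4.1]{mks}. We also use that a group acting on a tree without inversions fixes a vertex as soon as it has a bounded orbit, for instance if it is finite \cite[I.4.3]{serre}.
\end{notation*}

\section{The rigid subgroup}
\label{s:rigid}

Fix an ordinal $\lambda \geq 1$. Let $V$ be the set of ordinals $v \leq \lambda$, and let $\kappa = \max(|V|, \aleph_0)$. For each $\delta \in V$ of cofinality $\omega$, choose $\delta_1 < \delta_2 < \cdots$ with supremum $\delta$. Define relations $E_2, E_3, \ldots$ on $V$ by
\[
E_{2k} = \{ (u,v) : u < v \}, \qquad E_{2k+1} = \{ (\delta_k, \delta) : \delta \text{ has cofinality } \omega \} \qquad (k \geq 1).
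\]
When $G$ is countable we will take $\lambda = 1$, in which case the next lemma is obvious.

\begin{lemma}
\label{relations}
The only map $j \colon V \to V$ that sends each $E_n$ into itself is the identity.
\end{lemma}

\begin{proof}
Such a map is strictly increasing, so $j(v) \geq v$ for all $v$. Suppose that $j(u) > u$, and let $\delta \in V$ be the supremum of $u < j(u) < j^2(u) < \cdots$. If $j^m(u) \leq v < j^{m+1}(u)$, then $j^{m+1}(u) \leq j(v) < j^{m+2}(u)$. So $j$ moves every point of $[u, \delta)$, and maps $[0,\delta)$ into itself. Since $j$ preserves the relations $E_{2k+1}$, the ordinal $j(\delta)$ has cofinality $\omega$ and $j(\delta)_k = j(\delta_k) < \delta$ for all $k$. Hence $j(\delta) = \delta$, and $j$ fixes every $\delta_k$. This is absurd, as $\delta_k \in [u, \delta)$ for large $k$.
\end{proof}

Let $W$ be the free product of groups $\langle y_v \rangle$ of order $3$, for $v \in V$; we call the elements $y_v^{\pm 1}$ \emph{letters}. Let
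\[
L = W \rtimes \langle t \rangle,
\]
where $t$ is an involution that inverts every letter. Equivalently, $L$ is the amalgam of the groups $\langle t, y_v \rangle \cong S_3$ over their common subgroup $\langle t \rangle$.

\begin{lemma}
\label{rigid}
There is a free subgroup $R \leq L$ of rank $\kappa$ such that every injective endomorphism $\beta$ of $L$ with $\beta(R) \leq R$ is conjugation by an element of $R$.
\end{lemma}

\begin{proof}
For $n \geq 2$, consider the word
\[
w_n(y,z) = (yz)^n \, yz^{-1} \, [y,z] \, yz^{-1} \, (yz)^n .
\]
The symbols $y^{-1}, z^{-1}, z, y$ occur in it $1, 3, 2n+1, 2n+3$ times, respectively, and these four numbers are distinct. Let $R \leq W$ be generated by the set
\[
X = \{ w_n(y_u, y_v) : n \geq 2, \ (u,v) \in E_n \},
\]
which has cardinality $\kappa$.

When two elements of $X^{\pm 1}$ that are not mutually inverse are multiplied, their central commutators are left intact. Indeed, if they come from different pairs $(u,v)$, then they share at most one free factor of $W$, and at most one letter of each is affected. If they come from the same pair, then up to inversion the only products that are not reduced as written are $w_m^{-1} w_n$ and $w_m w_n^{-1}$ with $m < n$. In the first, $(yz)^m y$ cancels and then two letters $z$ merge. In the second, $(yz)^m$ cancels and then two letters $z^{-1}$ merge. Therefore a cyclically reduced word of length $k \geq 1$ in $X^{\pm 1}$ is conjugate to a cyclically reduced word in the letters that contains $k$ disjoint subwords of the form $[y_u, y_v]^{\pm 1}$. In particular, $X$ is a free basis of $R$.

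\medskip
\noindent\textbf{Claim.} \emph{Let $u \neq v$, $y = y_u^{\pm 1}$, $z = y_v^{\pm 1}$, $n \geq 2$ and $l \in W$. If $w_n(y,z)^l \in R$, then $y = y_u$, $z = y_v$, $(u,v) \in E_n$ and $l \in R$.}
\medskip

Write $x = w_n(y,z)$. Multiplying $l$ on the right by an element of $R$, we may assume that $x^l$ is a cyclically reduced word in $X^{\pm 1}$, of length $k \geq 1$. Then the cyclic word $x$ contains $k$ disjoint commutators of letters. Each of them involves $y^{-1}$, which occurs only once in $x$, so $k = 1$. Thus $x^l = w_m(y_{u'}, y_{v'})^{\varepsilon}$ with $(u',v') \in E_m$ and $\varepsilon = \pm 1$, and this word is a cyclic permutation of $x$. Counting letters gives $m = n$, $y = y_{u'}^\varepsilon$ and $z = y_{v'}^\varepsilon$. If $\varepsilon = -1$, then $x^l$ is $x$ written backwards. This is impossible, because $y^{-1}$ is preceded by $z$ in $x$ and by $z^{-1}$ in its reverse. So $\varepsilon = 1$ and $x^l = x \in X$. As $y^{-1}$ occurs only once, $x$ is not a proper power, and so $l \in \langle x \rangle \leq R$. This proves the claim.

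Now let $\beta$ be as in the statement. Every involution of $L$ is conjugate into some $\langle t, y_v \rangle$, and hence is conjugate to $t$ by an element of $W$. So we can write $\beta(g) = \gamma(g)^l$, where $l \in W$ and $\gamma$ is an injective endomorphism fixing $t$. The element $\gamma(y_v)$ has order $3$, so it lies in $W$ and has a reduced form $h^{-1} y_{j(v)}^{\pm 1} h$. Conjugation by $t$ inverts this element, and it also inverts each of its letters in place. Since no letter is its own inverse, $h$ is empty. Thus $\gamma(y_v) = y_{j(v)}^{\pm 1}$, for an injective map $j \colon V \to V$.

For $(u,v) \in E_n$ we have $w_n(\gamma(y_u), \gamma(y_v))^l \in \beta(R) \leq R$. By the claim, all the signs are positive, $j$ preserves every $E_n$, and $l \in R$. By Lemma \ref{relations}, $j$ is the identity, and therefore so is $\gamma$.
\end{proof}

\section{The edge group}

The next lemma will provide both sides of the amalgam.

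\begin{lemma}
\label{transitive}
Let $\kappa$ be an infinite cardinal, let $K_0$ be a group with $|K_0| \leq \kappa$, and let $C_0 \leq K_0$ have index at least $3$. There exist a set $Z$ of cardinality $\kappa$, a subgroup $C$ of $K = K_0 * F(Z)$, and for each $z \in Z$ a \emph{type} $(p,q) \in (K \setminus C)^2$, such that the following hold, where $z' = p^{-1} z q$.
\begin{enumerate}[(1)]
\item\label{tr:free} $C$ is the free product of $C_0$ and a free group with basis $\{ z, z' : z \in Z \}$.
\item\label{tr:types} Each $(p,q) \in (K \setminus C)^2$ is the type of $\kappa$ elements of $Z$.
\item\label{tr:conj} $C \cap K_0 = C_0$. Moreover, if $1 \neq k \in K_0$, $g \in K$ and $k^g \in C$, then $g \in K_0 C$.
\item\label{tr:core} Every non-trivial element of $C$ has a conjugate in $K \setminus C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $C_n \leq K_n$, let $Z_n$ consist of $\kappa$ new generators of type $(p,q)$ for each choice of $p, q \in K_n \setminus C_n$, and set
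\[
K_{n+1} = K_n * F(Z_n), \qquad C_{n+1} = \langle C_n, \ z, z' : z \in Z_n \rangle.
\]
Take a reduced word in the abstract free product of $C_n$ and the free group on the symbols $z, z'$, and substitute $z' = p^{-1}zq$. We claim that no generator from $Z_n$ cancels. If $z$ is followed by $z^{-1}$, then the element of $K_n$ between them is either $c$ or $qcq^{-1}$ with $1 \neq c \in C_n$, or else $qc$ or $cq^{-1}$ with $c \in C_n$; none of these is trivial. If $z^{-1}$ is followed by $z$, the same holds with $p$ in place of $q$. This argument also applies to cyclically reduced words, read cyclically. It follows that $C_{n+1}$ is the abstract free product, that $C_{n+1} \cap K_n = C_n$, and that an element of $C_{n+1}$ which is conjugate into $K_n$ in $K_{n+1}$ is conjugate into $C_n$ in $C_{n+1}$.

Let $Z$, $K$ and $C$ be the unions of the $Z_n$, $K_n$ and $C_n$. Then $C \cap K_n = C_n$ for all $n$, and \eqref{tr:free} and \eqref{tr:types} hold. For \eqref{tr:conj}, suppose that $g \in K_{n+1}$. Then $k^g \in C_{n+1}$, so $k^{gc} \in C_n$ for some $c \in C_{n+1}$. Since $K_n$ is malnormal in $K_{n+1}$, we get $gc \in K_n$, and we conclude by induction on $n$.

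For \eqref{tr:core}, choose $q, r \in K_0$ such that $C_0$, $qC_0$ and $rC_0$ are distinct. Let $1 \neq c \in C_n$, and let $z \in Z_n$ have type $(q,q)$. If $z$ is the last element of $Z_n^{\pm 1}$ in the normal form of an element of $C_{n+1}$, then it is followed by an element of $C_n \cup qC_n$. Hence $r^{-1}z^{-1}czr$ is not in $C_{n+1} = C \cap K_{n+1}$.
\end{proof}

\section{The amalgam}

We now construct the group $H$ of Theorem \ref{embedding}. Since $G$ is malnormal in $G * \Z$ and malnormality is transitive, we may assume that $G$ is infinite. If $G$ is countable, let $\lambda = 1$; otherwise let $\lambda$ be any cardinal greater than $|G|$. Let $\kappa$, $L$ and $R$ be as in Section \ref{s:rigid}, and let $X$ be a free basis of $R$. The index of $R$ in $L$ is at least $6$, as $R$ is torsion-free. Applying Lemma \ref{transitive} to $1 \leq G$ and to $R \leq L$, we obtain
\[
C_A \leq A = G * F_A \qquad \text{and} \qquad C_B \leq B = L * F_B,
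\]
both of index at least $3$, with $|A \setminus C_A| = |B \setminus C_B| = \kappa$. The group $C_A$ has a free basis that is partitioned into \emph{$A$-pairs} $(z,z')$, and $C_B$ has a free basis consisting of $X$ and of \emph{$B$-pairs} $(z,z')$. There are $\kappa$ pairs of each type, and a pair of type $(p,q)$ satisfies $zq = pz'$.

Fix $1 \neq s \in G$, so that $s \notin C_A$. Choose pairwise distinct elements $x_i, \bar x_i \in X$, for $i \in \N$, leaving $\kappa$ elements of $X$ unused, such that:
\begin{equation}
\label{diagonal}
\text{no embedding } \phi \colon L \to G \text{ and } g \in G \text{ satisfy } \phi(x_i)^g = \phi(\bar x_i) \text{ for all } i.
\end{equation}
If $G$ is uncountable, this is automatic, since $|L| > |G|$. If $G$ is countable, then $L$ is finitely generated, so there are only countably many pairs $(\phi, g)$. Each of them rules out at most one of the uncountably many ways of reordering the $\bar x_i$.

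We match the bases of $C_A$ and $C_B$ in two steps.
\begin{enumerate}[(a)]
\item Set aside $A$-pairs $(z_i, z_i')$ of type $(s,s)$, for $i \in \N$, and one further $A$-pair of type $(s,a)$ for each $a \in A \setminus C_A$, leaving $\kappa$ pairs of each type. Match $z_i$ with $x_i$ and $z_i'$ with $\bar x_i$, and match the members of the further pairs bijectively with the rest of $X$.
\item Consider all sequences of types $(p_1,q_1), \ldots, (p_{2n}, q_{2n})$, with $n \geq 1$, that belong alternately to $A$ and $B$, starting with $A$. Altogether, each type occurs $\kappa$ times in these sequences. So we can distribute the remaining $A$-pairs and all the $B$-pairs over the terms of the sequences, bijectively and respecting types. Within each sequence, match the second member of each pair with the first member of the next pair, cyclically.
\end{enumerate}
This is a bijection between the two bases, so it defines an isomorphism $C_A \cong C_B$. Let
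\[
H = A *_C B
\]
be the corresponding amalgam. Since $z' = s^{-1}za$ for a pair of type $(s,a)$, step (a) gives
\begin{equation}
\label{double}
x_i^s = \bar x_i \quad (i \in \N) \qquad \text{and} \qquad A \setminus C = RsR.
\end{equation}
Call $p_1 \cdots p_{2n}$ an \emph{alternating product of length $2n$} if $p_i \in A \setminus C$ for odd $i$, and $p_i \in B \setminus C$ for even $i$. If $z$ is the first member of the first pair of a sequence in step (b), then $z q_1 \cdots q_{2n} = p_1 \cdots p_{2n} z$. Hence
\begin{equation}
\label{conjugate}
\text{any two alternating products of the same length are conjugate in } H.
\end{equation}

\begin{proof}[Proof of Theorem \ref{embedding}]
Let $T$ be the Bass--Serre tree of $H$. It has an edge $e$ with stabiliser $C$, whose endpoints $o_A$ and $o_B$ have stabilisers $A$ and $B$.

\medskip
\noindent\emph{Generation.} The complement of a proper subgroup is a generating set, so $A = \langle R, s \rangle$ by \eqref{double}. The involution $t$ is not in $C$, and the $B$-pairs of type $(t,b)$ show that $B \setminus C = CtC$. Therefore $H = \langle L, s \rangle$. If $G$ is countable, then $H$ is generated by $t, y_0, y_1$ and $s$.

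\medskip
\noindent\emph{Malnormality.} By Lemma \ref{transitive}\eqref{tr:conj}, no $A$-conjugate of a non-trivial element of $G$ lies in $C$. So such an element fixes no edge at $o_A$, and $o_A$ is its only fixed vertex. Thus $G \cap hGh^{-1} \neq 1$ forces $h \in A$, and then $h \in G$, because $G$ is a free factor of $A$.

\medskip
\noindent\emph{Simplicity.} Let $1 \neq h \in N \trianglelefteq H$. Up to conjugacy, $h$ is an alternating product or lies in $A \cup B$. In the latter case we may assume that $h \notin C$, by Lemma \ref{transitive}\eqref{tr:core}, and then $[h,t]$ or $[s,h]$ is an alternating product. So $N$ contains an alternating product, and by \eqref{conjugate} it contains all those of the same length. Varying the first factor, we see that all elements of $A \setminus C$ have the same image in $H/N$. Since $[A:C] \geq 3$, there are $p, q \in A \setminus C$ with $pq \notin C$, so this image is trivial, and $A \leq N$. Varying the last factor gives $B \leq N$ in the same way. Hence $N = H$.

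\medskip
\noindent\emph{Endomorphisms.} Let $\beta \colon H \to H$ be an injective endomorphism. We will compose $\beta$ with inner automorphisms until it becomes the identity.

As $C$ is torsion-free, the involution $\beta(t)$ fixes exactly one vertex of $T$. Each finite group $\beta(\langle t, y_v \rangle)$ fixes a vertex, which must be this one. So $\beta(L)$ is conjugate into $A$ or $B$. The same argument in the trees of $G * F_A$ and $L * F_B$ allows us to assume that $\beta(L) \leq G$ or $\beta(L) \leq L$. In the first case, the relations $\beta(x_i)^{\beta(s)} = \beta(\bar x_i)$ and malnormality give $\beta(s) \in G$, contradicting \eqref{diagonal}. So $\beta(L) \leq L$.

In particular $\beta(R)$ fixes $o_B$. By \eqref{double}, all elements of $\beta(A \setminus C)$ move $o_B$ by the same distance, and every element of $C$ is a product of two elements of $A \setminus C$. So $\beta(A)$ has a bounded orbit, and fixes a vertex $o$. We have $o \neq o_B$. Otherwise the infinite simple group $\beta(H)$ would lie in $B$, whereas the homomorphism $B \to \Z/2$ that kills $W$ and $F_B$ is non-trivial on the involution $\beta(t)$.

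The group $\beta(R) \leq L$ fixes the geodesic from $o_B$ to $o$. If the first edge of this geodesic is $be$, with $b \in B$, then $\beta(R)^b \leq C$, so $b \in LC$ by Lemma \ref{transitive}\eqref{tr:conj}. After conjugating by an element of $L$, we may therefore assume that the first edge is $e$. Then $\beta(R) \leq L \cap C = R$. By Lemma \ref{rigid}, after a further conjugation by an element of $R$, which fixes $e$, we may assume that $\beta$ is the identity on $L$.

Now $R$ fixes the geodesic from $o_B$ to $o$, which starts with $e$. By \eqref{double}, $R$ permutes the other edges at $o_A$ transitively, and there are at least two of them, so it fixes none. Hence $o = o_A$, and $\beta(s) \in A$. Finally $x_i^{\beta(s)} = \bar x_i = x_i^s$, so the element $\beta(s)s^{-1} \in A$ centralises every $x_i = z_i$. Each $\langle z_i \rangle$ is a free factor of $A$, and so $\beta(s)s^{-1} \in \langle z_1 \rangle \cap \langle z_2 \rangle = 1$. Thus $\beta$ is the identity on $\langle L, s \rangle = H$.
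\end{proof}

\begin{remark}
For uncountable $G$, the group $H$ has cardinality $\lambda$, which can be any cardinal greater than $|G|$, while the construction in \cite{ff} uses successors of regular cardinals. In particular we can always have $|H| = |G|^+$, and this cannot be improved in general \cite[Remark 3.6]{ff}. On the other hand, Obraztsov's theorems give information that our argument does not, and that Theorems \ref{main} and \ref{embedding} do not require: two generators in the countable case, and a description of all subgroups.
\end{remark}

\footnotesize

\begin{thebibliography}{MKS66}

\bibitem[Ber12]{bergman}
G.~M. Bergman, \emph{An inner automorphism is only an inner automorphism, but an inner endomorphism can be something strange}, Publ. Mat. \textbf{56} (2012), 91--126.

\bibitem[BS23]{bridson:short}
M.~R. Bridson and H.~Short, \emph{Complete embeddings of groups}, arXiv:2312.08913, 2023.

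\bibitem[Cam53]{camm}
R.~Camm, \emph{Simple free products}, J. London Math. Soc. \textbf{28} (1953), 66--76.

\bibitem[Cor22]{corson}
S.~M. Corson, \emph{J\'onsson groups of various cardinalities}, Proc. Amer. Math. Soc. \textbf{150} (2022).

\bibitem[FF26]{ff}
F.~Fournier-Facio, \emph{An improved characterisation of inner automorphisms of groups}, arXiv:2604.05728, 2026.

\bibitem[GP26]{gp}
A.~Genevois and G.~Paolini, \emph{An almost full embedding of graphs into topological groups via small cancellation}, arXiv:2612.16651, 2026.

\bibitem[KM26]{kourovka}
E.~I. Khukhro and V.~D. Mazurov (eds.), \emph{Unsolved problems in group theory: the Kourovka Notebook}, no.~21, Novosibirsk, 2026.

\bibitem[LS77]{ls}
R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[MKS66]{mks}
W.~Magnus, A.~Karrass and D.~Solitar, \emph{Combinatorial group theory}, Interscience, 1966.

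\bibitem[MS71]{miller:schupp}
C.~F. Miller III and P.~E. Schupp, \emph{Embeddings into Hopfian groups}, J. Algebra \textbf{17} (1971), 171--176.

\bibitem[Ne\v{s}02]{nesetril}
J.~Ne\v{s}et\v{r}il, \emph{A rigid graph for every set}, J. Graph Theory \textbf{39} (2002), 108--110.

\bibitem[Obr96]{obraztsov}
V.~N. Obraztsov, \emph{Embedding into groups with well-described lattices of subgroups}, Bull. Austral. Math. Soc. \textbf{54} (1996), 221--240.

\bibitem[Prz10]{prz}
A.~J. Prze\'zdziecki, \emph{An ``almost'' full embedding of the category of graphs into the category of groups}, Adv. Math. \textbf{225} (2010), 1893--1913.

\bibitem[RST17]{rst}
E.~Rips, Y.~Segev and K.~Tent, \emph{A sharply $2$-transitive group without a non-trivial abelian normal subgroup}, J. Eur. Math. Soc. \textbf{19} (2017), 2895--2910.

\bibitem[Sch87]{schupp}
P.~E. Schupp, \emph{A characterization of inner automorphisms}, Proc. Amer. Math. Soc. \textbf{101} (1987), 226--228.

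\bibitem[Ser80]{serre}
J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[VPH65]{vph}
P.~Vop\v{e}nka, A.~Pultr and Z.~Hedrl\'in, \emph{A rigid relation exists on any set}, Comment. Math. Univ. Carolinae \textbf{6} (1965), 149--155.

\end{thebibliography}

\end{document}
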